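\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\bS}{\mathbb S}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\begin{document}
\title{Homogenization of non-Newtonian flows in domains with small holes: the sharp range of exponents and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady incompressible flows with $r$-structure in a three dimensional domain perforated by holes of size $\e^\alpha$ at mutual distance $\e$. Lu, Qian and Zhang proved that the holes leave no trace in the limit if $\alpha>3$ and $\frac{6(\alpha-1)}{4\alpha-5}<r<3-\frac3\alpha$, and suggested that this range is optimal. We extend it to $\frac32\le r<3-\frac3\alpha$, for all forces in $W^{-1,r'}$. For this class of forces and $\alpha\ge3$, the result fails for every other $r>\frac65$. Below $\frac32$ the holes can leave behind a Dirac force. For small bounded forces and the classical stress laws, we prove convergence in the whole range $\frac65<r<3-\frac3\alpha$, with a velocity error in $W^{1,r}$ of the exact order $\e^{((3-r)\alpha-3)/r}$.
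\end{abstract}

\section{Introduction}

A basic question in the homogenization of fluid flows is how small a large number of obstacles must be for the fluid not to feel them. We consider this question for the steady non-Newtonian system
\begin{equation}\label{sys}
\begin{cases}
-\dive\bS(Du_\e)+\dive(u_\e\otimes u_\e)+\nabla p_\e=f&\text{in }\Om_\e,\\
\dive u_\e=0&\text{in }\Om_\e,\\
u_\e=0&\text{on }\partial\Om_\e,
\end{cases}
\end{equation}
with velocity $u_\e$, pressure $p_\e$, and a force $f$ independent of $\e$. The symbol $D$ denotes the symmetric gradient. The stress $\bS$ is a continuous map of the symmetric $3\times3$ matrices into themselves. It has an \emph{$r$-structure} if, for some $c_0,c_1>0$, $\delta\ge0$ and all $\xi\ne\zeta$,
\begin{equation}\label{structure}
\begin{gathered}
|\bS(\xi)|\le c_0(\delta+|\xi|)^{r-2}|\xi|,\qquad
\bS(\xi):\xi\ge c_1(\delta+|\xi|)^{r-2}|\xi|^2,\\
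(\bS(\xi)-\bS(\zeta)):(\xi-\zeta)>0.
\end{gathered}
\end{equation}
The classical examples are the power law and the Carreau--Yasuda law,
\begin{equation}\label{laws}
\bS(\xi)=\mu_0(\delta+|\xi|)^{r-2}\xi,\qquad
\bS(\xi)=\mu_0(\delta^2+|\xi|^2)^{\frac{r-2}2}\xi,\qquad \mu_0>0.
\end{equation}

We use the geometry of \cite{LQZ}. Fix a bounded $C^{2,1}$ domain $\Om\subset\R^3$ and $\alpha>1$. The model hole $T$ is the closure of a bounded $C^{2,1}$ domain containing the origin, and its complement is connected. Put $\mathcal Q_k=\e(k+(-\frac12,\frac12)^3)$ and $K_\e=\{k\in\mathbb Z^3:\overline{\mathcal Q_k}\subset\Om\}$. With fixed $\delta_1,\delta_2>0$, we assume
\begin{equation}\label{holes}
T_k=x_k+\e^\alpha T\subset B(x_k,\delta_1\e^\alpha)\subset B(x_k,\delta_2\e)\subset\mathcal Q_k,
\qquad \Om_\e=\Om\setminus\bigcup_{k\in K_\e}T_k .
\end{equation}
The points $x_k$ depend on $\e$ and need not be periodic.

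\medskip
For the Stokes system, Tartar \cite{Tartar} obtained Darcy's law when $\alpha=1$. Allaire \cite{Allaire} showed that the limit is Darcy's law for $1<\alpha<3$, Brinkman's law for $\alpha=3$, and the unchanged system for $\alpha>3$. Compressible flows past small holes were treated in \cite{FL,DFL} by means of a uniformly bounded inverse of the divergence on $\Om_\e$. For non-Newtonian flows, Darcy laws were derived by Bourgeat and Mikeli\'c \cite{BM} and by Lu and Qian \cite{LQ} for $\alpha=1$, and by H\"ofer, Lu and Oschmann \cite{HLO} for $1<\alpha<\frac32$.

The closest work, and the only one we know on \eqref{sys} with small holes, is that of Lu, Qian and Zhang \cite{LQZ}. They proved that the limit system is unchanged if $f\in L^\infty$ and
\begin{equation}\label{old}
\alpha>3,\qquad \frac{6(\alpha-1)}{4\alpha-5}<r<3-\frac3\alpha ,
\end{equation}
and they obtained convergence rates for small $f$. Each bound on $r$ expresses that a Sobolev capacity of the holes tends to zero. For this reason they suggested that \eqref{old} is optimal.

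We show that the capacity condition behind the lower bound is unnecessary, and we determine the exact range for forces in the dual of the energy space. For small bounded forces we reach the existence threshold $r>\frac65$ and find the exact rate.

\subsection{Notations}

We write $r'=\frac r{r-1}$. For $\frac65<r<3$ we put
\[
r^*=\frac{3r}{3-r},\qquad s=\min\Big\{r',\frac{r^*}2\Big\}>1,\qquad \gamma=\gamma_\e=\e^{(3-r)\alpha-3}.
\]
Thus $\gamma\to0$ exactly when $r<3-\frac3\alpha$. We also set
\[
a=\delta_1\e^\alpha,\qquad B_k=B(x_k,2a),\qquad Y=\bigcup_{k\in K_\e}B_k .
\]
The mean of $g$ over a set $A$ is $g_A=\fint_Ag$, and $L^q_0$ consists of the $L^q$ functions of mean zero. Unless another domain is indicated, $\|\cdot\|_q$ is the norm of $L^q(\Om)$. The functions $u_\e,p_\e$ are always extended by zero. Constants $C$ do not depend on $\e$, which is assumed small.

\begin{defi}
Let $r>\frac65$ and $f\in W^{-1,r'}(\Om)$. A finite energy weak solution of \eqref{sys} is a pair $u_\e\in W^{1,r}_0(\Om_\e)$, $p_\e\in L^q_0(\Om_\e)$, for some $q>1$, which solves \eqref{sys} in $\mathcal D'(\Om_\e)$ and satisfies
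\begin{equation}\label{energy}
\int_\Om\bS(Du_\e):Du_\e\le\langle f,u_\e\rangle .
\end{equation}
\end{defi}

This is the notion of solution used in \cite{LQZ}. Such solutions exist for $r>\frac65$; see \cite{FMS,DMS}.

\subsection{Main results}

\begin{theorem}[qualitative homogenization]\label{thm1}
Let $\frac32\le r<3-\frac3\alpha$, let $\bS$ satisfy \eqref{structure}, and let $f\in W^{-1,r'}(\Om)$. Every sequence of finite energy weak solutions with $\e\to0$ has a subsequence such that
\[
u_\e\rightharpoonup u\ \text{in }W^{1,r}_0(\Om),\qquad
u_\e\to u\ \text{in }W^{1,q}_0(\Om)\ \text{for all }q<r,\qquad
p_\e\rightharpoonup p\ \text{in }L^s(\Om),
\]
and
\begin{equation}\label{limit}
-\dive\bS(Du)+\dive(u\otimes u)+\nabla p=f,\qquad\dive u=0\qquad\text{in }\mathcal D'(\Om).
\end{equation}
\end{theorem}

\begin{theorem}[sharpness of the range]\label{thm2}
Let $\alpha\ge3$. The conclusion of Theorem \ref{thm1} fails for every $r>\frac65$ outside $[\frac32,3-\frac3\alpha)$. More precisely:
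\begin{itemize}
\item[(i)] Let $\frac65<r<\frac32$ and let $\bS$ be any stress satisfying \eqref{structure}. There are a sequence $\e_n\to0$, periodically placed holes as in \eqref{holes}, a force $f\in W^{-1,r'}(\Om)$, and a field $u$ which is the velocity of a finite energy weak solution in every $\Om_{\e_n}$, such that
\[
-\dive\bS(Du)+\dive(u\otimes u)+\nabla p=f-\beta e_3\boldsymbol\delta_{x_*}\quad\text{in }\mathcal D'(\Om)
\]
for some distribution $p$, some $\beta>0$ and some $x_*\in\Om$. Here $\boldsymbol\delta_{x_*}$ is the Dirac mass. In particular, $u$ does not solve \eqref{limit} with any pressure.
\item[(ii)] Let $r\ge3-\frac3\alpha$ and $\bS(\xi)=|\xi|^{r-2}\xi$. If $f$ is not a gradient, no weak limit of finite energy weak solutions as $\e\to0$ solves \eqref{limit}.
\end{itemize}
\end{theorem}

Under the assumptions on $\bS$ and $f$ used for the rates in \cite{LQZ}, the obstruction in (i) disappears.

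\begin{theorem}[quantitative homogenization]\label{thm3}
Let $\frac65<r<3-\frac3\alpha$ and let $\bS$ be one of the laws \eqref{laws} with $\delta>0$. There is $\kappa>0$, independent of $\e$, with the following property. If $\|f\|_\infty\le\kappa$, then \eqref{limit} has a solution $u\in W^{2,4}\cap W^{1,4}_0(\Om)$, $p\in W^{1,4}\cap L^4_0(\Om)$, such that every finite energy weak solution of \eqref{sys} satisfies
\begin{align}
\|u_\e-u\|_{W^{1,r}(\Om)}&\le C\gamma_\e^{1/r},\label{rateu}\\
\|p_\e-p\|_{L^s(\Om)}&\le C\gamma_\e^{1/r'}\qquad\text{if }r>\tfrac32.\label{ratep}
\end{align}
If $f$ is not a gradient, there is also $c>0$ such that $\|u_\e-u\|_{W^{1,r}(\Om)}\ge c\gamma_\e^{1/r}$ for all small $\e$.
\end{theorem}

\begin{remark}
We comment on the statements and on the proofs.
\begin{itemize}
\item The velocity rates in \cite{LQZ} are $\gamma^{1/r^2}$ for $r\ge2$ and $\gamma^{1/(2r)}$ for $\frac95\le r<2$. The corresponding pressure rates are $\gamma^{1/r^2}$ and $\gamma^{1/(2r')}$. Both are slower still for $r<\frac95$.

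\item Theorem \ref{thm1} rests on estimating the force on each hole separately, on a well chosen annulus. No capacity condition is then needed for the convective term. As in \cite{LQZ}, we identify the stress by Lipschitz truncation and obtain rates from a relative energy inequality.

\item For $r<\frac32$ we cannot sum the individual forces. In Theorem \ref{thm3} we instead cut off whole clusters of holes. This requires a local pressure estimate, Proposition \ref{pressure}, in a range where the bound of \cite{DFL} for the inverse of the divergence is not uniform. Coverings of clusters are also used for the pressure in \cite{GH}, for the Stokes system with random holes.

\item Theorem \ref{thm2}(i) is built on a steady Euler flow of size $O(|x|^{-1})$, supported in a cone and carrying a point force at the vertex. It is an inviscid counterpart of Landau's jet. By Shvydkoy \cite{Sh}, there is no nontrivial $(-1)$-homogeneous Euler flow of class $C^1(\R^3\setminus\{0\})$. Ours is an infinite chain of vortices in contact.

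\item One case remains undecided. The force in Theorem \ref{thm2}(i) is only shown to lie in $W^{-1,r'}$, and the solution is singular at a boundary point of one hole. We do not know whether the limit system can change for a \emph{large bounded} force when $\frac65<r<\min\{\frac32,3-\frac3\alpha\}$.
\end{itemize}
\end{remark}

Section \ref{s2} collects the tools. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Inverse of divergence and forces on the holes}

We use Bogovskii's operator in the following form \cite{Galdi,DRS}.

\begin{proposition}\label{bog}
On a bounded Lipschitz domain $\omega$ there is a linear operator $\mathcal B_\omega$, bounded from $L^q_0(\omega)$ to $W^{1,q}_0(\omega)$ for all $1<q<\infty$, with $\dive\mathcal B_\omega g=g$ and $\|\nabla\mathcal B_\omega g\|_{L^q(\omega)}\le C\|g\|_{L^q(\omega)}$. The constant is invariant under dilations, and uniform over uniformly bi-Lipschitz images of $\omega$. By duality,
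\begin{equation}\label{necas}
\|\Pi-\Pi_\omega\|_{L^q(\omega)}\le C\|\Sigma\|_{L^q(\omega)}\qquad\text{if }\nabla\Pi=\dive\Sigma\text{ in }\omega .
\end{equation}
\end{proposition}

For $1\le q<3$ and $a\le R\le\delta_2\e$, the Sobolev--Poincar\'e inequality on $\mathcal Q_k$ gives
\begin{equation}\label{SP}
\|w\|_{L^{q^*}(B(x_k,R))}\le C\|\nabla w\|_{L^q(\mathcal Q_k)}+CR^{\frac3q-1}|w_{\mathcal Q_k}| .
\end{equation}
Taking $R=a$ and summing the $q$-th powers, we get
\begin{equation}\label{means}
a^{3-q}\sum_k|w_{T_k}|^q\le C\|\nabla w\|_q^q+Ca^{3-q}\e^{-3}\|w\|_q^q .
\end{equation}

The next lemma uses a local correction of the type found in \cite{Tartar,Allaire,DFL}. We make the test function constant on each hole rather than zero, so the correction is bounded for every exponent.

\begin{lemma}\label{forces}
Let $1<q<\infty$, let $\Sigma,\Pi\in L^q(\Om)$, and suppose that $\nabla\Pi=\dive\Sigma$ in $\Om_\e$. There are vectors $F_k\in\R^3$ such that
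\begin{equation}\label{Fk}
|F_k|\le\frac C\rho\int_{\rho<|x-x_k|<2\rho}|\Sigma|\qquad\text{for all }a\le\rho\le\delta_2\e/2,
\end{equation}
and, for all $\vp\in W^{1,q'}_0(\Om)$,
\begin{equation}\label{defect}
\Big|\int_\Om(\Sigma-\Pi I):\nabla\vp\Big|\le\sum_k|F_k||\vp_{T_k}|+C\|\Sigma-\Pi I\|_{L^q(Y)}\|\nabla\vp\|_{L^{q'}(Y)} .
\end{equation}
If $\dive\vp=0$, then $\Pi$ may be omitted on both sides. Moreover,
\begin{equation}\label{pdual}
\|\Pi-\Pi_{\Om_\e}\|_{L^q(\Om_\e)}\le C\|\Sigma\|_q+C\sup\Big\{\sum_k|F_k||\vp_{T_k}|:\ \vp\in W^{1,q'}_0(\Om),\ \|\nabla\vp\|_{q'}\le1\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For $c\in\R^3$, the solenoidal field
\[
w_{k,\rho}^c=\tfrac12\curl\big(\chi(\tfrac{x-x_k}\rho)\,c\times(x-x_k)\big)
\]
equals $c$ on $B(x_k,\rho)$. Define $F_k\cdot c=\int\Sigma:\nabla w^c_{k,\rho}$. This does not depend on $\rho$, since the difference of two such fields is a solenoidal test function in $\Om_\e$. This proves \eqref{Fk}. If $\psi\in W^{1,q'}_0(\Om)$ equals a constant $c_k$ on each $T_k$, testing with $\psi-\sum_kw_{k,a}^{c_k}$ gives
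\begin{equation}\label{const}
\int_\Om(\Sigma-\Pi I):\nabla\psi=\sum_kF_k\cdot c_k .
\end{equation}

Given $\vp$, put $\omega_k=B_k\setminus T_k$, $\zeta_k=\chi(\frac{x-x_k}a)(\vp-\vp_{T_k})$, and
\[
\psi=\vp-\sum_k\Big(\zeta_k-\mathcal B_{\omega_k}\big(\dive\zeta_k-(\dive\zeta_k)_{\omega_k}\big)\Big).
\]
Then $\psi=\vp$ outside $Y$ and $\psi=\vp_{T_k}$ on $T_k$. Poincar\'e's inequality and scaling give $\|\nabla\psi\|_{L^{q'}(Y)}\le C\|\nabla\vp\|_{L^{q'}(Y)}$. Hence \eqref{const} implies \eqref{defect}.

Since $\int_{\omega_k}\dive\zeta_k=-\int_{T_k}\dive\vp$, we have $\dive\psi=\dive\vp$ whenever $\dive\vp$ vanishes on the holes. This proves the assertion on solenoidal $\vp$. For \eqref{pdual}, extend $g\in L^{q'}_0(\Om_\e)$ by zero and take $\vp=\mathcal B_\Om g$. Then \eqref{const} reads $\int\Pi g=\int\Sigma:\nabla\psi-\sum_kF_k\cdot\vp_{T_k}$.
\end{proof}

\subsection{The classical laws with small forces}

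Let $\bS$ be as in \eqref{laws} with $\delta>0$. We recall the standard inequalities (see \cite[Chapter 5]{MNRR})
\begin{equation}\label{mono}
\begin{aligned}
(\bS(\xi)-\bS(\zeta)):(\xi-\zeta)&\ge c(1+|\xi|+|\zeta|)^{r-2}|\xi-\zeta|^2,\\
|\bS(\xi)-\bS(\zeta)|&\le C(1+|\xi|+|\zeta|)^{r-2}|\xi-\zeta| .
\end{aligned}
\end{equation}
The convex function $N(t)=t^2(1+t)^{r-2}$ and its conjugate satisfy the $\Delta_2$ condition. Korn's inequality therefore holds in the form \cite{DRS}
\begin{equation}\label{korn}
\int_\Om N(|\nabla w|)\le C\int_\Om N(|Dw|),\qquad w\in W^{1,r}_0(\Om).
\end{equation}
We also use two facts on the Stokes system in $\Om$ with zero boundary values \cite[Chapter IV]{Galdi}. First, a force in $L^4$ yields a solution in $W^{2,4}\times W^{1,4}$, with the corresponding bound. Second, for $1<q<\infty$ and solenoidal $w\in W^{1,q}_0(\Om)$,
\begin{equation}\label{stokes}
\|\nabla w\|_q\le C\sup\Big\{\int_\Om Dw:D\vp:\ \vp\in W^{1,q'}_0(\Om),\ \dive\vp=0,\ \|\nabla\vp\|_{q'}\le1\Big\}.
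\end{equation}

\begin{lemma}\label{regular}
If $\|f\|_\infty$ is small, \eqref{limit} has a solution with $u|_{\partial\Om}=0$, $p_\Om=0$ and $\|u\|_{W^{2,4}}+\|p\|_{W^{1,4}}\le C\|f\|_\infty$.
\end{lemma}

\begin{proof}
Write $\bS(\xi)=\bar\mu\xi+\mathcal R(\xi)$ with $\bar\mu=\mu_0\delta^{r-2}$. Then $\mathcal R\in C^{1,1}_{\rm loc}$, and $\mathcal R$ and its derivative vanish at $0$. Since $W^{2,4}\subset C^1$, the map $w\mapsto\dive(\mathcal R(Dw)-w\otimes w)$, from the ball of radius $\rho\le1$ in $W^{2,4}$ to $L^4$, has Lipschitz constant at most $C\rho$. The Stokes estimate and the contraction principle give the result.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

\subsection{Uniform estimates}

Throughout this section $\frac32\le r<3-\frac3\alpha$, so that $r\le s'\le3$.

\begin{lemma}\label{sum}
In Lemma \ref{forces}, suppose that $|\Sigma|\le g+|w|^2$, where $g\in L^{r'}(\Om)$ and $w\in W^{1,r}_0(\Om_\e)$. Then
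\begin{equation}\label{log}
\sum_k|F_k|\le C|\log\e|^{-2/3}\big(\|g\|_{r'}+\|\nabla w\|_r^2\big).
\end{equation}
If $r>\frac32$, then for all $\vp\in W^{1,s'}_0(\Om)$ we also have
\begin{equation}\label{sum2}
\sum_k|F_k||\vp_{T_k}|\le C\big(\|g\|_{L^{r'}(Y)}+\|\nabla w\|^2_{L^r(Y)}\big)\|\nabla\vp\|_{s'} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\frac3{3-r}<\alpha_1<\alpha$ and choose an integer $M$ with $R:=2^Ma\in[\e^{\alpha_1},2\e^{\alpha_1})$. Then $M\ge c|\log\e|$. For each $k$, one of the $M$ dyadic annuli between the radii $a$ and $R$ carries at most the fraction $1/M$ of $\int_{B(x_k,R)}|w|^3$. On that annulus, \eqref{Fk} and H\"older's inequality give
\[
|F_k|\le CR^{\frac3r-1}\|g\|_{L^{r'}(\mathcal Q_k)}+CM^{-2/3}\|w\|^2_{L^3(B(x_k,R))} .
\]
We sum over $k$ and use \eqref{SP} with $q=\frac32$. Since $\sum_k\|\nabla w\|_{L^{3/2}(\mathcal Q_k)}^2\le\|\nabla w\|_{3/2}^2$, we obtain
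\[
\sum_k|F_k|\le C(R^{3-r}\e^{-3})^{1/r}\|g\|_{r'}+CM^{-2/3}\big(\|\nabla w\|_{3/2}^2+R^2\e^{-3}\|w\|_2^2\big).
\]
Both $R^{3-r}\e^{-3}$ and $R^2\e^{-3}$ are bounded by a positive power of $\e$. This proves \eqref{log}.

For \eqref{sum2}, take $\rho=a$ in \eqref{Fk}. As $|w|^2$ vanishes on $T_k$, Poincar\'e's inequality in $W^{1,1}(B_k)$ gives
\[
|F_k|\le Ca^{\frac3r-1}\|g\|_{L^{r'}(B_k)}+C\int_{B_k}|w||\nabla w| .
\]
By \eqref{means} and $\gamma\le1$, the first term contributes at most $C\|g\|_{L^{r'}(Y)}\|\nabla\vp\|_r$. The second contributes at most
\[
C\|w\|_{L^{r^*}(Y)}\|\nabla w\|_{L^r(Y)}\|\vp\|_m,\qquad\tfrac1m=\tfrac43-\tfrac2r>0 .
\]
Now $W^{1,s'}\subset L^m$, because $\frac1{s'}-\frac13\le\frac1m$. Also $\|w\|_{L^{r^*}(Y)}\le C\|\nabla w\|_{L^r(Y)}$, by the scale invariant Sobolev inequality on each $B_k$ for functions vanishing on $T_k$.
\end{proof}

By \eqref{structure}, \eqref{energy} and Korn's inequality,
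\[
\|u_\e\|_{W^{1,r}}+\|\bS(Du_\e)\|_{r'}\le C .
\]
Write $f=\dive\mathbb F$ with $\mathbb F\in L^{r'}(\Om)$, and set $\Sigma_\e=\bS(Du_\e)+\mathbb F-u_\e\otimes u_\e$. Then $\|\Sigma_\e\|_s\le C$ and $\nabla p_\e=\dive\Sigma_\e$ in $\Om_\e$. In particular $p_\e\in L^s$ by \eqref{necas}. We claim that
\begin{equation}\label{pbound}
\|p_\e\|_s\le C .
\end{equation}
For $r>\frac32$ this follows from \eqref{pdual} and \eqref{sum2}. For $r=\frac32$ we have $s'=3$. Averaging the inequality $|\vp(y)|\le C\int|\nabla\vp(x)||x-y|^{-2}dx$ over $y\in T_k$ gives
\[
|\vp_{T_k}|\le C\int_\Om\frac{|\nabla\vp|}{(a+|x-x_k|)^2}\le C|\log\e|^{2/3}\|\nabla\vp\|_3 .
\]
The logarithm cancels against \eqref{log}, so \eqref{pdual} again yields \eqref{pbound}.

\subsection{Momentum equations in the homogeneous domain}

\begin{proposition}\label{extended}
There are numbers $\eta_\e\to0$ such that
\[
\Big|\int_\Om(\Sigma_\e-p_\e I):\nabla\vp\Big|\le\eta_\e\|\nabla\vp\|_4\qquad\text{for all }\vp\in W^{1,4}_0(\Om).
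\]
\end{proposition}

\begin{proof}
By \eqref{defect}, \eqref{log} and \eqref{pbound}, the left side is at most
\[
C|\log\e|^{-2/3}\|\vp\|_\infty+C|Y|^{\frac1{s'}-\frac14}\|\nabla\vp\|_4 .
\]
Here $s'\le3$, $|Y|\to0$ and $W^{1,4}\subset L^\infty$.
\end{proof}

\subsection{Convergence of the stress tensor}

We use the following Lipschitz truncation from \cite{DMS}.

\begin{proposition}
Let $v_n\rightharpoonup0$ in $W^{1,r}_0(\Om)$. There are $v_{n,j}\in W^{1,\infty}_0(\Om)$ such that, for each $j$, $v_{n,j}\to0$ weakly-$*$ in $W^{1,\infty}$ as $n\to\infty$, and the sets $E_{n,j}=\{v_{n,j}\ne v_n\}$ satisfy
\[
\limsup_{n\to\infty}\int_{E_{n,j}}(1+|\nabla v_{n,j}|^r)\le C2^{-j}.
\]
\end{proposition}

Choose a subsequence $(u_n,p_n)$ converging weakly to $(u,p)$ in $W^{1,r}_0\times L^s$. Since $r^*\ge3$, we have $u_n\otimes u_n\to u\otimes u$ in $L^{4/3}$. Apply the proposition to $v_n=u_n-u$ and put
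\[
\vp_{n,j}=v_{n,j}-\mathcal B_\Om\dive v_{n,j}.
\]
For fixed $j$, these solenoidal fields tend to zero weakly in $W^{1,4}_0$. As $r'>\frac43$, Proposition \ref{extended} gives
\[
\int_\Om(\bS(Du_n)-\bS(Du)):D\vp_{n,j}\to0 .
\]
Since $\dive v_{n,j}=0$ a.e.\ outside $E_{n,j}$, we have $\limsup_n\|\nabla\mathcal B_\Om\dive v_{n,j}\|_r\le C2^{-j/r}$. Hence
\[
\limsup_{n\to\infty}\int_{\Om\setminus E_{n,j}}(\bS(Du_n)-\bS(Du)):(Du_n-Du)\le C2^{-j/r}.
\]
The integrand is nonnegative and $\limsup_n|E_{n,j}|\le C2^{-j}$. So the integrand tends to zero in measure, and a.e.\ along a subsequence. At such a point $Du_n(x)$ is bounded, by growth and coercivity. Strict monotonicity then gives $Du_n(x)\to Du(x)$.

It follows that $\bS(Du_n)\rightharpoonup\bS(Du)$ in $L^{r'}$. Vitali's theorem and Korn's inequality give $u_n\to u$ in $W^{1,q}$ for $q<r$. Passing to the limit in Proposition \ref{extended} yields \eqref{limit}. \qed

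\section{Proof of Theorem \ref{thm2}}\label{s4}

\subsection{A steady Euler flow with a point force}

\begin{proposition}\label{euler}
There are $\beta>0$ and compactly supported $U,P,f_0$ on $\R^3$, with $f_0$ bounded, such that
\begin{equation}\label{eul}
\dive(U\otimes U)+\nabla P=f_0-\beta e_3\boldsymbol\delta_0,\qquad\dive U=0\qquad\text{in }\mathcal D'(\R^3).
\end{equation}
The field $U$ is supported in the cone $\{x_3\ge|(x_1,x_2)|\}$, and
\begin{equation}\label{Ubound}
|U|^2+|P|\le C|x|^{-2},\qquad\|\nabla U\|_{L^6(R<|x|<2R)}\le CR^{-3/2}\quad(R>0).
\end{equation}
In particular, $U\in W^{1,r}(\R^3)$ for all $r<\frac32$.
\end{proposition}

We use the classical lifting of axisymmetric flows to $\R^5$ \cite{Ni,AF}. Under this lifting, the extremal function of Nash's inequality gives Prendergast's compactly supported spherical equilibrium \cite{Pr}. (For smooth compactly supported Euler flows, see \cite{Gav,EF}.) We press infinitely many rescaled copies of it against one another. The variations at the contacts are those used in segregation problems \cite{CTV}. The supports are controlled by a standard barrier argument, used for Euler flows also in \cite{EF}.

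\begin{proof}
In Steps 1--3 we work in $\R^5$. We write $x=(y,z)\in\R^4\times\R$, $e=(0,1)$ and $\mathbb B_R=\{|x|<R\}$. All functions are invariant under rotations of $y$. By averaging, it suffices to use test functions with this symmetry.

\medskip\noindent\emph{Step 1: a variational problem.}
Carlen and Loss \cite{CL} (see also \cite[Theorem 1.1]{BDS}) proved that equality in the sharp Nash inequality
\[
\|g\|_2^{14/5}\le C_{\rm Nash}\|g\|_1^{4/5}\|\nabla g\|_2^2
\]
holds exactly for the multiples, dilates and translates of one function $g_*$. This function is continuous, radial, strictly decreasing in $|x|$ on $\mathbb B_1$, and zero outside $\mathbb B_1$. Normalize $\|g_*\|_2=1$ and set
\[
J(g)=\tfrac12\|\nabla g\|_2^2+c_*\|g\|_1,\qquad c_*=\frac{2\|\nabla g_*\|_2^2}{5\|g_*\|_1}.
\]
Among the functions $\mu^{5/2}g_*(\mu x)$, the functional $J$ is minimal only at $\mu=1$. Compare a general $g$ with the member of this family that has the same $L^1$ norm. It follows that the minimizers of $J$ on $\{g\ge0,\ \|g\|_2=1\}$ are exactly the translates of $g_*$. Hence $g_*$ is the only minimizer of $J$ on
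\[
\mathcal A=\Big\{g\in H^1_0(\mathbb B_{1.1}):\ g\ge0,\ \|g\|_2=1,\ \int_{\mathbb B_{1/2}}zg=0\Big\},
\]
since the last condition excludes $g_*(\cdot-\tau e)$ for $0<|\tau|\le0.1$. By compactness, every minimizing sequence in $\mathcal A$ converges to $g_*$ strongly in $H^1$.

For $j\ge0$ let $\ell_j=2^{-j}$. Given $g_j\in\mathcal A$ and $d_j\in[1.4,1.8]$, put
\[
z_j=\sum_{i\ge j}\ell_id_i,\qquad h_j(x)=\frac1{\ell_j}g_j\Big(\frac{x-z_je}{\ell_j}\Big),\qquad O_j=z_je+\mathbb B_{1.1\ell_j}.
\]
On $O_j$ we have $z\ge|y|$ and $1.7\ell_j\le|x|\le4.7\ell_j$. Nonconsecutive balls $O_j$ are disjoint. The core $z_je+\mathbb B_{\ell_j/2}$ meets no $O_i$ with $i\ne j$. If $d_j\ge1.7$, then $O_j$ and $O_{j+1}$ are disjoint too.

For a small $\lambda>0$, minimize
\[
\mathcal E=\sum_{j\ge0}\ell_j\big(J(g_j)+\lambda d_j\big)=\sum_{j\ge0}\int\Big(\frac12|\nabla h_j|^2+c_*\ell_j^{-3}h_j\Big)+\lambda z_0
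\]
subject to $h_jh_{j+1}=0$ for all $j$. The $j$-th constraint involves only $g_j$, $g_{j+1}$ and $d_j$. The choice $g_j=g_*$, $d_j=1.7$ is admissible and has finite energy. A minimizer exists by a diagonal argument, Rellich's theorem and Fatou's lemma. We fix one.

\medskip\noindent\emph{Step 2: the auxiliary constraints are inactive.}
Minimality gives $d_j\le1.7$. Replace $g_j$ by $g_*$, and replace $d_j$ and (if $j\ge1$) $d_{j-1}$ by $1.7$. This is admissible, and it shows that $J(g_j)\le J(g_*)+\lambda$. Consequently
\begin{equation}\label{close}
\sup_j\|g_j-g_*\|_{H^1}\to0\qquad\text{as }\lambda\to0 .
\end{equation}
Two balls of radii $1$ and $\frac12$ whose centres are at distance $1.4$ overlap. Hence \eqref{close} and $h_jh_{j+1}=0$ force $d_j>1.4$ for all $j$ when $\lambda$ is small.

Next replace $g_j$ by $(g_j-t\phi)^+/\|(g_j-t\phi)^+\|_2$, where $0\le\phi\in C_c^\infty(\{|x|>\frac12\})$, and let $t\downarrow0$. We obtain
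\[
\Delta g_j\ge c_*\mathbf 1_{\{g_j>0\}}-\kappa_j^2g_j\quad\text{in }\{|x|>\tfrac12\},\qquad \kappa_j^2:=\|\nabla g_j\|_2^2+c_*\|g_j\|_1\le C .
\]
By the local boundedness estimate for subsolutions and \eqref{close}, the functions $g_j$ tend to zero on $\{|x|\ge1.005\}$ as $\lambda\to0$, uniformly in $x$ and $j$. So $\Delta g_j\ge\frac{c_*}2\mathbf 1_{\{g_j>0\}}$ there for small $\lambda$.

The barrier $\bar g=\frac{c_*}4(1.05-|x|)_+^2$ satisfies $\Delta\bar g\le\frac{c_*}2$. For small $\lambda$ it also satisfies $\bar g\ge g_j$ on $\{|x|=1.01\}$. Testing with $(g_j-\bar g)^+$ in $\{|x|>1.01\}$ gives $g_j\le\bar g$ there. Thus $\supp g_j\subset\overline{\mathbb B}_{1.05}$.

We fix $\lambda$ so small that all of this holds and that, by \eqref{close},
\[
m_j:=-\int_{\mathbb B_{1/2}}z\,\partial_zg_j\ge m_*>0\qquad\text{for all }j.
\]

\medskip\noindent\emph{Step 3: regularity and the Euler--Lagrange equation.}
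Let $h=\sum_j(-1)^jh_j$ and $h_{-1}=0$. We use two kinds of variations, with $\phi$ smooth and $|t|$ small.
\begin{itemize}
\item If $\supp\phi\subset O_j\cap O_{j+1}$, put $w=h_j-h_{j+1}$ and replace $(h_j,h_{j+1})$ by $((w+t\phi)^+,(w+t\phi)^-)$.
\item If $\supp\phi\subset O_j\setminus(\supp h_{j-1}\cup\supp h_{j+1})$, put $w=h_j$ and replace $h_j$ by $(w+t\phi)^+$.
\end{itemize}
Both preserve the constraints $h_ih_{i+1}=0$. We restore the $L^2$ norms by multiplying by constants.

Only the second kind can affect the centring condition in $\mathcal A$. We restore it by moving $z_j$ to $z_j+\ell_j\tau$, keeping the functions $h_i$ and the other centres fixed. The function $\tau\mapsto\int_{\mathbb B_{1/2}}zg_j(x+\tau e)$ is $C^1$ with derivative $-m_j$ at $0$. So the intermediate value theorem provides a suitable $\tau$ with $|\tau|\le C|t|\ell_j^{-4}\|\phi\|_1$. By Step 2 the new configuration is admissible. Moving $z_j$ changes $\mathcal E$ only if $j=0$.

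Before normalization, the new Dirichlet integrals add up to at most $\int|\nabla(w+t\phi)|^2$. The $L^1$ norms change by at most $|t|\int|\phi|$. The squared $L^2$ norms, which were $\ell_i^3$, change by at most $2|t|\int|w\phi|+O(t^2)$. Minimality therefore gives
\[
0\le t\int\nabla w\cdot\nabla\phi+C|t|\int(\ell_j^{-3}+\ell_j^{-2}|w|)|\phi|+O(t^2),
\]
with $C$ independent of $j$. Near $\supp\phi$ we have $w=\pm h$. The open sets used above cover $\bigcup_jO_j$, so
\[
|\Delta h|\le C(|x|^{-3}+|x|^{-2}|h|)\qquad\text{in }\R^5\setminus\{0\}.
\]
The functions $Rh(Rx)$, $R>0$, are bounded in $H^1$ on each fixed annulus. Interior elliptic estimates now give
\begin{equation}\label{W2q}
\sup_{R>0}\|Rh(R\,\cdot)\|_{W^{2,q}(1<|x|<2)}<\infty\qquad\text{for all }q<\infty .
\end{equation}
In particular $h$ is $C^1$ away from $0$. Each $h_j$ is Lipschitz, since it equals $((-1)^jh)^+$ in $O_j$.

For $\phi$ supported in the open set $\{h_j>0\}$, the variation is simply $h_j+t\phi$. If $j=0$, it moves the centre by $\tau=tm_0^{-1}\int_{z_0e+\mathbb B_{1/2}}(z-z_0)\phi+o(t)$. Differentiating $\mathcal E$ gives
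\begin{equation}\label{EL}
\Delta h_j+\kappa_j^2\ell_j^{-2}h_j=c_*\ell_j^{-3}+\vartheta\quad\text{in }\{h_j>0\},\qquad
\vartheta:=\frac\lambda{m_0}(z-z_0)\mathbf 1_{z_0e+\mathbb B_{1/2}} .
\end{equation}
By the definition of $m_0$,
\begin{equation}\label{net}
\int_{\R^5}\vartheta\,\partial_zh_0=-\lambda .
\end{equation}

\medskip\noindent\emph{Step 4: the flow.}
We now regard functions of $(|y|,z)$ as functions of $(\rho,x_3)$ on $\R^3$, where $\rho=|(x_1,x_2)|$. With $x^\perp=(-x_2,x_1,0)$, define
\[
U=\curl(hx^\perp)+\sum_j(-1)^j\frac{\kappa_j}{\ell_j}h_jx^\perp,\qquad
P=c_*\rho^2\sum_j\ell_j^{-3}h_j-\frac12|U|^2 .
\]
The field $U$ is solenoidal and has the stated support. On bounded sets,
\[
\int|G|^6\rho\,d\rho\,dz\le C\Big(\int|G|^{18}\rho^3\,d\rho\,dz\Big)^{1/3}.
\]
So \eqref{W2q} with $q=18$ implies the same bound in $\R^3$ with $q=6$. This gives \eqref{Ubound}.

For an axisymmetric function $G$, direct computation gives
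\[
\curl\curl(Gx^\perp)=-(\Delta_{\R^5}G)x^\perp,\qquad x^\perp\times\curl(Gx^\perp)=\nabla(\rho^2G).
\]
Hence, by \eqref{EL}, a.e.\ in $\{h_j>0\}$,
\[
\curl U\times U=-(\Delta_{\R^5}h_j+\kappa_j^2\ell_j^{-2}h_j)\nabla(\rho^2h_j)=-(c_*\ell_j^{-3}+\vartheta)\nabla(\rho^2h_j).
\]
Almost everywhere in $\{h=0\}$, both $U$ and all $\nabla(\rho^2h_j)$ vanish. Since $U,P\in W^{1,6}_{\rm loc}(\R^3\setminus\{0\})$, it follows that
\[
\dive(U\otimes U)+\nabla P=f_0:=-\vartheta\,\nabla(\rho^2h_0)\qquad\text{in }\R^3\setminus\{0\}.
\]
By \eqref{Ubound}, the two sides differ in $\mathcal D'(\R^3)$ by a constant vector times $\boldsymbol\delta_0$. Testing with constants shows that this vector is $-\int f_0$. By symmetry $\int f_0=\beta e_3$. The measure $\rho^2dx$ on $\R^3$ corresponds to a positive multiple of Lebesgue measure on $\R^5$, so \eqref{net} gives $\beta>0$.
\end{proof}

\subsection{Inserting the holes}

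We must make $U$ vanish on all the holes while creating an error in the Euler equation that is small in $W^{-1,r'}$. To do so we surround each hole by a slender swirling tube aligned with the flow.

\begin{lemma}\label{tube}
For every $\Lambda\ge1$ there are a smooth solenoidal field $W$ and a tensor $\mathbb H$, both supported in $\{|(x_1,x_2)|\le3,\ |x_3|\le2\Lambda\}$, such that $W=e_3$ on $B(0,1)$ and
\[
|W|+|\nabla W|\le C,\qquad|\mathbb H|\le C/\Lambda,\qquad
\dive\big((e_3-W)\otimes(e_3-W)-\mathbb H\big)\ \text{is a gradient}.
\]
The constant $C$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
Write $y=(x_1,x_2)$. All functions of $y$ below are smooth and compactly supported in $\{|y|<3\}$. Choose a radial $\phi$ with $\phi=1$ on $\{|y|\le1\}$ and $\int\phi=0$, and write $\phi=\dive_y\Phi$.

Choose a circular field $A=A_0(|y|)y^\perp$ which vanishes on $\{|y|\le1\}$ and satisfies $\int|A|^2=2\int\phi^2$. It solves $\dive_y(A\otimes A)+\nabla_yP_0=0$ with a radial $P_0$. Testing this equation with $y$ gives $\int P_0=-\frac12\int|A|^2=-\int\phi^2$.

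Let $\theta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. With $\theta$ and $\theta'$ evaluated at $x_3/\Lambda$, put
\[
W=(\theta A-\Lambda^{-1}\theta'\Phi,\ \theta\phi).
\]
Up to an error $O(\Lambda^{-1})$ supported in the cylinder, $(e_3-W)\otimes(e_3-W)-e_3\otimes e_3+\theta^2P_0I$ equals
\[
\mathbb M=\begin{pmatrix}\theta^2(A\otimes A+P_0I_2)&-\theta A+\theta^2\phi A\\ (-\theta A+\theta^2\phi A)^T&-2\theta\phi+\theta^2(\phi^2+P_0)\end{pmatrix}.
\]
The $y$-derivatives in $\dive\mathbb M$ cancel, so $\dive\mathbb M=\partial_3(\mathbb Me_3)$. Each of $A$, $\phi A$, $\phi$ and $\phi^2+P_0$ has integral zero. Each is therefore the $y$-divergence of a smooth field supported in $\{|y|<3\}$. Since $\partial_3$ produces a factor $\Lambda^{-1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Choose $x_*\in\Om\cap\mathbb Q^3$ and consider only those $\e$ for which $x_*\in\e\mathbb Z^3$. After a translation, $x_*=0$. Replacing $U$ by $\mu U(\mu x)$ with $\mu$ large, and rescaling $P$ and $f_0$ accordingly, we may assume that their supports lie in $\Om$.

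Let $t_*$ be a point of $T$ with the largest third coordinate. Put $y_k=\e k$ and $x_k=y_k-\e^\alpha t_*$. Then \eqref{holes} holds with $\delta_2=\frac14$, and
\[
T_k\subset B(y_k,2a),\qquad 0\in T_0\subset\{x_3\le0\}.
\]

Let $\mathcal V$ be the class of solenoidal fields $V\in W^{1,6}_{\rm loc}(\R^3\setminus\{0\})$ which equal $U$ near $0$ and have compact support in $\Om\cap(\{x_3>0\}\cup\{0\})$. We claim that, for each $V\in\mathcal V$ and small $\e$, there are a field $V^\e\in\mathcal V$ vanishing near every $T_k$ with $k\ne0$, and a tensor $\mathbb H^\e$, such that
\begin{equation}\label{claim}
\dive(V^\e\otimes V^\e-V\otimes V-\mathbb H^\e)\ \text{is a gradient},\qquad
\|V^\e-V\|_{W^{1,r}}+\|\mathbb H^\e\|_{r'}\to0 .
\end{equation}
Moreover, $\supp V^\e$ lies within distance $o(1)$ of $\supp V$.

In the proof of the claim, constants may depend on $V$. Take $\Lambda=\e^{-2/3}$. For $k\ne0$ let $V_k=V(y_k)$. Let $W_k$ be the field of Lemma \ref{tube}, translated, dilated, rotated and multiplied by $|V_k|$ so that it equals $V_k$ on $B(y_k,3a)$. It is supported in a cylinder $\mathcal C_k\supset B(y_k,6a)$ of volume $C\Lambda a^3$ and diameter at most $C\Lambda a\le C\e^{7/3}$. These cylinders are disjoint. By \eqref{Ubound}, Morrey's inequality and $|y_k|\ge\e$,
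\[
|V_k|\le\frac C{|y_k|},\qquad\sup_{\mathcal C_k}|V-V_k|\le\frac C{|y_k|}\Big(\frac{\Lambda a}{|y_k|}\Big)^{1/2}\le\frac C{\Lambda|y_k|}.
\]
Cut off $V-V_k$ between the radii $3a$ and $6a$, and correct the divergence with Bogovskii's operator on that annulus. This gives a solenoidal field $Z_k\in W^{1,6}_0(B(y_k,6a))$ which equals $V-V_k$ on $B(y_k,3a)$ and satisfies
\[
|Z_k|\le\frac C{\Lambda|y_k|},\qquad\int|\nabla Z_k|^r\le C\int_{B(y_k,6a)}|\nabla V|^r+\frac{Ca^{3-r}}{|y_k|^r}.
\]
Set $V^\e=V-\sum_{k\ne0}(W_k+Z_k)$. It vanishes on each $B(y_k,3a)$ with $k\ne0$. The $k$-th term is zero unless $B(y_k,6a)$ meets $\supp V$, and $\supp V$ lies in a cone $\{x_3\ge c|x|\}$. Hence $V^\e\in\mathcal V$, and its support is as claimed. Furthermore,
\[
\|\nabla(V^\e-V)\|_r^r\le C\int_{\bigcup_kB(y_k,6a)}|\nabla V|^r+C\Lambda\gamma\to0,
\]
because $\gamma\le\e^{3/2}$. On $\mathcal C_k$ we have
\[
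V^\e\otimes V^\e-V\otimes V=(V_k-W_k)\otimes(V_k-W_k)-V_k\otimes V_k+O(\Lambda^{-1}|y_k|^{-2}).
\]
So Lemma \ref{tube} gives the first part of \eqref{claim}, with $|\mathbb H^\e|\le C\sum_{k\neq0}\Lambda^{-1}|y_k|^{-2}\mathbf 1_{\mathcal C_k}$. Since $\alpha\ge3$ and $3<r'<6$,
\[
\|\mathbb H^\e\|_{r'}^{r'}\le C\Lambda^{1-r'}a^3\e^{-2r'}\le C\e^{(25-4r')/3}\to0 .
\]
This proves the claim.

Apply the claim repeatedly, starting from $U$. At step $n$, choose $\e_n\le2^{-n}$ so small that the norms in \eqref{claim} are at most $2^{-n}$, and that the new support still avoids all earlier holes with $k\ne0$. The fields converge in $W^{1,r}_0(\Om)$, hence in $L^2$, to a solenoidal field $u$. The tensors add up to some $\mathbb H\in L^{r'}(\Om)$.

The field $u$ vanishes on every hole of every $\Om_{\e_n}$; for $T_0$ this holds because $u=0$ on $\{x_3<0\}$. Thus $u\in W^{1,r}_0(\Om_{\e_n})$. By \eqref{eul}, \eqref{claim} and de Rham's theorem,
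\[
\dive(u\otimes u)+\nabla p=f_0+\dive\mathbb H-\beta e_3\boldsymbol\delta_0\qquad\text{in }\mathcal D'(\Om)
\]
for some $p$. This equation is unchanged when $u$ is replaced by $-u$. Choose the sign so that $\langle f_0+\dive\mathbb H,u\rangle\ge0$, and then define
\[
f=f_0+\dive\mathbb H-\dive\bS(Du)\in W^{-1,r'}(\Om).
\]
Since $0\notin\Om_{\e_n}$, the field $u$ solves \eqref{sys} in $\Om_{\e_n}$, with a pressure in $L^s_0(\Om_{\e_n})$ by \eqref{necas}. The choice of sign gives \eqref{energy}. Finally, $e_3\boldsymbol\delta_0$ is not a gradient.
\end{proof}

\subsection{The upper endpoint}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Suppose that $u_\e\rightharpoonup u$ in $W^{1,r}_0$ and that $u$ solves \eqref{limit}. Since $r\ge2$, we may test with $u$. Together with \eqref{energy}, this gives
\[
\limsup_{\e\to0}\|Du_\e\|_r^r\le\langle f,u\rangle=\|Du\|_r^r .
\]
By uniform convexity and Korn's inequality, $u_\e\to u$ in $W^{1,r}$. Let $q=3-\frac3\alpha\le r$, so that $a^{3-q}=C\e^3$. For $\vp\in C_c^\infty(\Om)$, inequality \eqref{means} applied to $u_\e-\vp$ gives
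\[
\e^3\sum_k|\vp_{T_k}|^q\le C\|u_\e-\vp\|_{W^{1,q}}^q .
\]
In the limit, $\|\vp\|_q\le C\|u-\vp\|_{W^{1,q}}$. Letting $\vp\to u$ shows that $u=0$. Then $f=\nabla p$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s5}

\subsection{A local pressure estimate for $r<\frac32$}

\begin{proposition}\label{pressure}
Let $\frac65<r<\min\{\frac32,3-\frac3\alpha\}$. Let $v\in W^{1,r}_0(\Om)$ be extended by zero, and suppose that
\[
|\Sigma|\le C_0(1+|\nabla v|^{r-1}+|v|^2)\quad\text{in }\Om,\qquad\nabla\Pi=\dive\Sigma\quad\text{in }\Om_\e .
\]
Extend $\Pi$ to each $T_k$ by its mean over $B_k\setminus T_k$, and add a constant so that $\Pi_\Om=0$. If $\bar x\in\Om$, $a\le\rho\le4$ and
\begin{equation}\label{morrey}
\int_{B(\bar x,\rho')}|\nabla v|^r\le C_0(\rho')^{3-r}\qquad\text{for all }\rho'\ge\rho,
\end{equation}
then
\[
\int_{B(\bar x,\rho)\cap\Om}(|\Sigma|+|\Pi|)\le C\rho^{4-r}.
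\]
Here $C$, and the required smallness of $\e$, depend only on $C_0$, $r$, $\alpha$ and the fixed geometric data.
\end{proposition}

The idea is that, at every scale, the places where $\nabla v$ concentrates have small projections. Values of the pressure can then be compared along lines which avoid them.

\begin{proof}
Note that \eqref{morrey} implies $\|v\|_{W^{1,r}}\le C$, and that $s=r^*/2<\frac32$. The assumptions on $r$ allow us to fix $d$, $\bar d$ and $m$ with
\begin{equation}\label{dd}
\frac3\alpha<d<3-r<\bar d<\frac{3r}2,\qquad\frac{2(\bar d-d)}r\le r-1,\qquad1<m<\frac{3r}{2\bar d}.
\end{equation}
Then $d<2$, $m<r'$, $r-1<\frac{3-d}{r'}$ and $\theta:=\frac{3-d}r-1>0$.

\medskip\noindent\emph{Step 1: a majorant.}
Write $\Om$ as a finite union of bi-Lipschitz images of $(0,1)^3$, using maps with constant Jacobian. The usual flattening of the boundary provides such maps. We work in one chart. A \emph{cube} is the image of a dyadic cube of side $\ell(Q)\ge a$, so there are finitely many cubes.

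Let $Q^*$ be the Euclidean ball of radius $C_1\ell(Q)$ about the centre of $Q$. The constant $C_1$ is fixed and large; in particular, $R\subset Q$ implies $R^*\subset Q^*$. Put $\nu(Q)=\int_{Q^*}|\nabla v|^r$ and
\[
\Theta(Q)=1+\max_{Q'\supset Q}\Big(\frac{\nu(Q')}{\ell(Q')^3}\Big)^{1/r'}+\max_{Q'\supset Q}\Big(\frac{\nu(Q')}{\ell(Q')^{\bar d}}\Big)^{2/r},\qquad
\Theta^*(x)=\max_{Q\ni x}\Theta(Q).
\]
The Sobolev--Poincar\'e inequality, applied along the ancestors of $Q$, gives
\[
\Big(\fint_{Q^*}|v|^{r^*}\Big)^{1/r^*}\le C+C\sum_{Q'\supset Q}\big(\ell(Q')^{r-3}\nu(Q')\big)^{1/r}\le C\Theta(Q)^{1/2},
\]
since $\bar d>3-r$. Hence, with $\Sigma$ extended by zero,
\begin{equation}\label{Sig}
\Big(\fint_{Q^*}|\Sigma|^s\Big)^{1/s}\le C\Theta(Q).
\end{equation}
The Hardy--Littlewood maximal operator maps $L^1$ to $L^{1,\infty}$. The fractional maximal operator of order $3-\bar d$ maps $L^1$ to $L^{3/\bar d,\infty}$. Apply these facts to $|\nabla v|^r\mathbf 1_{Q^*}$. As $m<r'$ and $2m/r<3/\bar d$, we get
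\begin{equation}\label{RH}
\Big(\fint_Q(\Theta^*)^m\Big)^{1/m}\le C\Theta(Q).
\end{equation}
Our aim is a uniform bound for the finite number
\[
X=\max_Q\frac1{\Theta(Q)}\fint_Q|\Pi-\Pi_Q| .
\]
We will choose a large $L>1$ and then a small dyadic number $\sigma$, both independent of $\e$.

Suppose first that $\ell(Q)<a/\sigma$. If $Q$ meets no hole, apply \eqref{necas} on $Q$. If it meets $T_k$, then $Q\cup B_k\subset B(x_k,2^ia)\subset Q^*$ for some $i$ with $2^i\le C/\sigma$. For small $\e$ this ball lies in $\mathcal Q_k$. We apply \eqref{necas} on $B(x_k,2^ia)\setminus T_k$ and use the definition of $\Pi$ on $T_k$. In both cases \eqref{Sig} gives
\begin{equation}\label{smallcubes}
\fint_Q|\Pi-\Pi_Q|\le C_\sigma\Theta(Q).
\end{equation}
In Steps 2--4 we fix a cube $Q$ with $\ell:=\ell(Q)\ge a/\sigma$.

\medskip\noindent\emph{Step 2: stopping cubes.}
For a subcube $R\subset Q$ write $t_R=\ell(R)/\ell$. We call $R$
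\begin{itemize}
\item \emph{heavy} if $\nu(R)>Lt_R^d\nu(Q)$;
\item \emph{accessible} if it is not strictly contained in a heavy subcube of $Q$;
\item \emph{stopping} if it is accessible and either is heavy, or belongs to the last generation and meets a hole.
\end{itemize}
The balls $R^*$ of one generation have bounded overlap. So at most $CL^{-1}t^{-d}$ heavy cubes have $t_R=t$. The number of cubes of the last generation that meet a hole is at most $C(1+\ell^3\e^{-3})\le C(\ell/a)^d$, because $\alpha d>3$. Thus at most $Ct^{-d}$ stopping cubes have $t_R=t$.

If $R$ is accessible, then $\nu(R')\le8Lt_{R'}^d\nu(Q)$ for all $R\subset R'\subset Q$. By \eqref{dd}, this gives $\Theta(R')\le C_Lt_{R'}^{-(3-d)/r'}\Theta(Q)$. Telescoping the means of $\Pi$ and using \eqref{Sig}, we find
\[
\fint_R(|\Pi-\Pi_Q|+|\Sigma|)\le C_L(1+X)\,t_R^{-(3-d)/r'}\Theta(Q).
\]
Let $\mathcal F$ consist of the accessible cubes with $t_R\le\sigma$ which equal or touch a stopping cube of the same generation. Put $w=\sum_{R\in\mathcal F}\ell(R)^{-1}\mathbf 1_R$. Since $2-d-\frac{3-d}{r'}=\theta$, summation over the generations gives
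\begin{equation}\label{weight}
\int_Q(|\Pi-\Pi_Q|+|\Sigma|)\,w\le C_L(1+X)\sigma^\theta\ell^2\Theta(Q).
\end{equation}

\medskip\noindent\emph{Step 3: neighbouring cells.}
Call the subcubes with $t_R=\sigma$ \emph{cells}. A cell is \emph{good} if it is contained in no heavy cube, itself included. Using the maximum norm in the coordinates of the chart, define
\[
\eta(x)=\max\Big\{\Big(1-\frac{\operatorname{dist}(x,R)}{\ell(R)}\Big)_+:\ R\text{ stopping},\ t_R\le\sigma\Big\},
\]
with $\eta=0$ if there are no such cubes. On the good cells, $\eta=1$ on the holes and
\begin{equation}\label{eta}
|\nabla\eta|+\frac\eta{\sigma\ell}\le Cw\qquad\text{a.e.}
\end{equation}
Indeed, a point of a hole in a good cell lies in a stopping cube with $t_R\le\sigma$. In such a cube $\eta=1$ and $w\ge(\sigma\ell)^{-1}$. If $x$ lies in no stopping cube, then every subcube containing $x$ is accessible. So, whenever $R$ contributes to $\eta(x)$, the cube of the same generation containing $x$ belongs to $\mathcal F$.

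Let $\omega$ be the box formed by two good cells with a common face. By Proposition \ref{bog} and $s'>3$, there is $\vp\in W^{1,s'}_0(\omega)$ whose divergence is $\operatorname{sgn}(\Pi-\Pi_\omega)$ minus its mean, with
\[
\|\nabla\vp\|_{L^{s'}(\omega)}\le C|\omega|^{1/s'},\qquad|\vp|\le C\sigma\ell .
\]
The field $(1-\eta)\vp$ is an admissible test function in $\Om_\e$. Therefore, by \eqref{eta},
\begin{align*}
\int_\omega|\Pi-\Pi_\omega|&=\int_\omega\Sigma:\nabla((1-\eta)\vp)+\int_\omega(\Pi-\Pi_Q)\dive(\eta\vp)\\
&\le C\|\Sigma\|_{L^s(\omega)}|\omega|^{1/s'}+C\sigma\ell\int_\omega(|\Pi-\Pi_Q|+|\Sigma|)\,w .
\end{align*}
Sum over all such boxes. By \eqref{Sig} and \eqref{weight},
\begin{equation}\label{osc}
\mathcal O:=\frac1{|Q|}\sum_\omega\int_\omega|\Pi-\Pi_\omega|\le\big(C+C_L(1+X)\sigma^{1+\theta}\big)\Theta(Q).
\end{equation}

\medskip\noindent\emph{Step 4: comparison along rows.}
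Let $g$ be equal, on each cell, to the mean of $\Pi$ over that cell. Its dyadic sharp function $g^\sharp(x)=\sup_{x\in R\subset Q}\fint_R|g-g_R|$ is at most $X\Theta^*$. The local dyadic Fefferman--Stein inequality (see \cite[Chapter IV]{Stein}) states that $\|g-g_Q\|_{L^m(Q)}\le C\|g^\sharp\|_{L^m(Q)}$. With \eqref{RH} it gives
\begin{equation}\label{FS}
\Big(\fint_Q|g-g_Q|^m\Big)^{1/m}\le CX\Theta(Q).
\end{equation}

In each coordinate direction the cells form $\sigma^{-2}$ rows. Call a row \emph{free} if all its cells are good. Since $d<2$, the proportion of rows that are not free is at most $\sum_tCL^{-1}t^{2-d}\le C/L$, where the sum runs over dyadic $t\le1$.

Join the cells with indices $(i_1,i_2,i_3)$ and $(j_1,j_2,j_3)$ along the three rows
\[
(\cdot,i_2,i_3),\qquad(j_1,\cdot,i_3),\qquad(j_1,j_2,\cdot).
\]
Each row is used by the proportion $\sigma^2$ of all pairs of cells. So all three rows are free, except for a proportion $C/L$ of the pairs. Along a free row, the jump of $g$ inside a box $\omega$ is at most $C\fint_\omega|\Pi-\Pi_\omega|$. The pairs joined by free rows therefore contribute at most $C\sigma^2\sigma^{-3}\mathcal O$ to $\fint_Q\fint_Q|g(x)-g(y)|$. By \eqref{FS} and H\"older's inequality, the other pairs contribute at most $CL^{-1/m'}X\Theta(Q)$.

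It remains to bound $\fint_Q|\Pi-g|$. The cells lying in a free row contribute at most $C\mathcal O$. The other cells fill a proportion at most $C/L$ of $Q$, and each such cell $R$ satisfies $\int_R|\Pi-g|\le X\int_R\Theta^*$. By \eqref{RH} they contribute at most $CL^{-1/m'}X\Theta(Q)$.

Together with \eqref{smallcubes} and \eqref{osc}, these estimates show that
\[
X\le C_\sigma+C_L(1+X)\sigma^\theta+CL^{-1/m'}X .
\]
Choose $L$ with $CL^{-1/m'}\le\frac14$, and then $\sigma$ with $C_L\sigma^\theta\le\frac14$. We conclude that $X\le C$.

\medskip\noindent\emph{Step 5: conclusion.}
The mean oscillation of $\Pi$ on each chart is now bounded. Since $\Om$ is connected and $\Pi_\Om=0$, the means of $\Pi$ over the charts are bounded too.

Cover $B(\bar x,\rho)\cap\Om$, up to a null set, by a bounded number of cubes $R$ which meet it and have side comparable to $\rho$. By \eqref{morrey} and \eqref{dd}, each $Q\supset R$ satisfies $\nu(Q)\le C\ell(Q)^{3-r}$ and $\Theta(Q)\le C\ell(Q)^{1-r}$. Telescoping and \eqref{Sig} give $\fint_R(|\Pi|+|\Sigma|)\le C\rho^{1-r}$.
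\end{proof}

\subsection{Convergence rates for velocity}

Assume the hypotheses of Theorem \ref{thm3}. Let $(u,p)$ be given by Lemma \ref{regular}, so that $\|u\|_{W^{1,\infty}}+\|p\|_\infty\le C\kappa$. Constants below are independent of $\kappa$ once it is small. Put
\[
v=u_\e-u,\qquad E=\int_\Om N(|\nabla v|),\qquad\tau=\bS(Du_\e)-\bS(Du),\qquad\Sigma=\tau-u_\e\otimes u_\e+u\otimes u .
\]
Then $\nabla(p_\e-p)=\dive\Sigma$ in $\Om_\e$. By \eqref{mono},
\begin{equation}\label{tau}
\tau:Dv\ge cN(|Dv|),\qquad|\tau|\le C(1+|Dv|)^{r-2}|Dv| .
\end{equation}
By \eqref{energy} and \eqref{korn}, $\int N(|\nabla u_\e|)\le C\kappa(1+\int N(|\nabla u_\e|))$. So $E\le1$ if $\kappa$ is small. Splitting $\Om$ according to whether $|\nabla v|\le1$ gives $\|\nabla v\|^2_{\min\{r,2\}}\le CE$. Hence
\begin{equation}\label{v2s}
\|v\|_{2s}^2\le CE .
\end{equation}
We will also use the elementary bound $t^r\le C(1+N(t))$.

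\begin{lemma}\label{key}
Fix $1<q<\min\{r,s,\frac32\}$. There is a set $Z\subset\Om$ with $|Z|\le C(E+\gamma)$ such that, for all solenoidal $\vp\in W^{1,q'}_0(\Om)$,
\[
\Big|\int_\Om\Sigma:\nabla\vp\Big|\le C(E+\gamma)\|\vp\|_\infty+C(E+\gamma)^{1/q}\|\nabla\vp\|_{L^{q'}(Z)} .
\]
\end{lemma}

\begin{proof}
We have $|\Sigma|^q\le C(1+N(|\nabla v|)+|v|^{2q})$. By \eqref{v2s},
\begin{equation}\label{SZ}
\int_Z|\Sigma|^q\le C(E+\gamma)\qquad\text{whenever }|Z|\le C(E+\gamma).
\end{equation}

\emph{Case $r\ge\frac32$.} Take $Z=Y$. By \eqref{Fk}, Young's inequality and Sobolev's inequality on $B_k$,
\[
|F_k|\le\frac Ca\int_{B_k}\big(1+|\nabla v|^{r-1}+|u_\e|^2\big)\le Ca^{3-r}+C\int_{B_k}N(|\nabla v|)+C\|\nabla u_\e\|^2_{L^{3/2}(B_k)} .
\]
The last terms add up to at most $C(\int_Y|\nabla u_\e|^{3/2})^{4/3}\le C(E+\gamma)^{4/3}$. So $\sum_k|F_k|\le C(E+\gamma)$. The result follows from \eqref{defect} and \eqref{SZ}.

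\emph{Case $r<\frac32$.} Let $\rho_k$ be the smallest radius $\rho\ge a$ such that
\[
\int_{B(x_k,\rho')}N(|\nabla v|)\le(\rho')^{3-r}\qquad\text{for all }\rho'\ge\rho .
\]
Then $\rho_k\le1$, and equality holds at $\rho'=\rho_k$ unless $\rho_k=a$. By Vitali's lemma there are disjoint balls $B(x_k,\rho_k)$, $k\in\mathcal I$, whose triples cover all the holes. They satisfy
\[
\sum_{k\in\mathcal I}\rho_k^{3-r}\le E+C\gamma .
\]
Let $Z=\Om\cap\bigcup_{k\in\mathcal I}B(x_k,4\rho_k)$, so that $|Z|\le C(E+\gamma)$. The maximum of the usual radial cut-offs is a Lipschitz function $0\le\eta\le1$ which equals $1$ on the holes, vanishes on $\Om\setminus Z$, and satisfies
\[
|\nabla\eta|\le\sum_{k\in\mathcal I}\rho_k^{-1}\mathbf 1_{B(x_k,4\rho_k)} .
\]
Let $\Pi$ be the function $p_\e-p$ on $\Om_\e$, extended and normalized as in Proposition \ref{pressure}. Condition \eqref{morrey} holds for each ball $B(x_k,4\rho_k)$. Hence
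\[
\int_\Om(|\Sigma|+|\Pi|)|\nabla\eta|\le C\sum_{k\in\mathcal I}\rho_k^{3-r}\le C(E+\gamma).
\]
Testing with $(1-\eta)\vp$ and using $\dive\vp=0$, we obtain
\[
\int_\Om\Sigma:\nabla\vp=\int_\Om(\Sigma-\Pi I):(\vp\otimes\nabla\eta)+\int_\Om\eta\,\Sigma:\nabla\vp .
\]
The last two displays and \eqref{SZ} complete the proof.
\end{proof}

\noindent\emph{The energy rate.}
Test \eqref{limit} with $u_\e$ and use \eqref{energy}. Since $\int u\otimes u:\nabla u=0$, we get
\[
\int_\Om\tau:Dv\le-\int_\Om u\otimes u:\nabla v-\int_\Om\tau:Du .
\]
Insert $\tau=\Sigma+v\otimes v+u\otimes v+v\otimes u$. Integration by parts gives $\int(u\otimes v+v\otimes u):\nabla u=-\int u\otimes u:\nabla v$. Therefore
\[
\int_\Om\tau:Dv\le-\int_\Om\Sigma:\nabla u-\int_\Om v\otimes v:\nabla u .
\]
By \eqref{tau}, \eqref{korn}, \eqref{v2s} and Lemma \ref{key} with $\vp=u$, this yields $E\le C\kappa(E+\gamma)$. For small $\kappa$ we conclude that
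\begin{equation}\label{E}
E\le C\gamma .
\end{equation}
If $r\ge2$, then $t^r\le N(t)$, and \eqref{rateu} follows.

\medskip\noindent\emph{A duality estimate.}
For $r<2$ we must still treat the region where $|\nabla v|$ is small. Let $q$ be as in Lemma \ref{key} if $r\le2$, and let $q=r'=s$ if $r>2$. The second case is needed for the pressure. We claim that
\begin{equation}\label{lowq}
\|\nabla v\|_q^q\le C\gamma .
\end{equation}
First, for solenoidal $\vp\in W^{1,q'}_0(\Om)$,
\begin{equation}\label{dualq}
\Big|\int_\Om\Sigma:\nabla\vp\Big|\le C\gamma^{1/q}\|\nabla\vp\|_{q'} .
\end{equation}
For $r\le2$ this follows from Lemma \ref{key} and \eqref{E}, because $q'>3$. For any $r>\frac32$, apply \eqref{sum2} with $g=C(1+|\nabla v|^{r-1})$ and $w=u_\e$. Since $|Y|\le C\gamma$ and $r<3$, estimate \eqref{E} gives
\begin{equation}\label{Frate}
\sum_k|F_k||\vp_{T_k}|\le C(\gamma^{1/r'}+\gamma^{2/r})\|\nabla\vp\|_{s'}\le C\gamma^{1/r'}\|\nabla\vp\|_{s'},\qquad\vp\in W^{1,s'}_0(\Om).
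\end{equation}
For $r>2$ we also have $\|\Sigma\|_{L^{r'}(Y)}\le C\gamma^{1/r'}$, by \eqref{v2s} and \eqref{E}. So \eqref{dualq} follows from \eqref{defect} in this case.

Next,
\[
|\tau-\bar\mu Dv|\le C\kappa|Dv|+CN(|Dv|)^{1/q}.
\]
Where $|Dv|\le1$, this holds because $\mathcal R$ is $C^{1,1}$ and its derivative vanishes at $0$. Where $|Dv|>1$, it follows from \eqref{tau} and $r/q\ge\max\{1,r-1\}$. Now write
\[
\bar\mu Dv=\Sigma-(\tau-\bar\mu Dv)+v\otimes v+u\otimes v+v\otimes u .
\]
By \eqref{stokes}, \eqref{dualq}, \eqref{v2s} and \eqref{E}, we get $\|\nabla v\|_q\le C\gamma^{1/q}+C\kappa\|\nabla v\|_q$. This proves \eqref{lowq} for small $\kappa$.

If $r<2$, then $t^r\le t^q+CN(t)$. Hence \eqref{E} and \eqref{lowq} give \eqref{rateu}.

\medskip\noindent\emph{The lower bound.}
On the holes $v=-u$. So \eqref{means} gives
\[
\gamma\,\e^3\sum_k|u_{T_k}|^r\le C\|v\|_{W^{1,r}}^r .
\]
As $u$ is continuous, $\e^3\sum_k|u_{T_k}|^r\to\|u\|_r^r$. This limit is positive unless $f$ is a gradient.

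\subsection{Convergence rates for pressure}

Let $r>\frac32$. We have
\[
\|\Sigma\|_s\le C\big(\|\tau\|_{r'}+\|v\|_s+\|v\|_{2s}^2\big).
\]
If $r\le2$, then $\|\tau\|_{r'}\le C\|\nabla v\|_r^{r-1}\le C\gamma^{1/r'}$ and $\|v\|_s\le C\gamma^{1/2}\le C\gamma^{1/r'}$. If $r>2$, then \eqref{tau}, \eqref{rateu} and \eqref{lowq} give
\[
\|\tau\|_{r'}+\|v\|_s\le C\|\nabla v\|_{r'}+C\|\nabla v\|_r^{r-1}\le C\gamma^{1/r'} .
\]
In both cases $\|\Sigma\|_s\le C\gamma^{1/r'}$. By \eqref{pdual} and \eqref{Frate},
\[
\|p_\e-p+p_{\Om_\e}\|_{L^s(\Om_\e)}\le C\gamma^{1/r'} .
\]
Finally, $p$ is bounded and $p_\Om=0$. Hence
\[
|p_{\Om_\e}|+\|p\|_{L^s(\Om\setminus\Om_\e)}\le C|Y|^{1/s}\le C\gamma^{1/r'} .
\]
This proves \eqref{ratep} and completes the proof of Theorem \ref{thm3}. \qed

\end{document}
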